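\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\RH}{\mathop{\bf RH}\nolimits}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

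\begin{document}

\title[A short proof of Inaba's theorem]
{A short proof of Inaba's theorem on the Riemann-Hilbert
correspondence for parabolic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inaba showed that the Riemann-Hilbert morphism from the moduli space of
stable parabolic connections to the character variety is proper,
surjective and bimeromorphic, and that it is a symplectic resolution for
every value of the local exponents. We give a short proof, in all genera
and ranks. Locally in the exponents, the morphism is the map which forgets
the flags of a filtered representation. Its total target is normal, so
Zariski's main theorem controls the special exponents. Irreducibility
follows from the Zariski density of the integer translates of any
system of exponents.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $C$ of genus $g$ with marked points
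$t_1,\ldots,t_n$. A parabolic connection is a logarithmic connection on
$C$ together with a full flag at each $t_i$ preserved by the residue. The
eigenvalues of the residues, in the order given by the flags, are its
exponents $\lambda$. Taking monodromy defines a holomorphic map
\[
 \RH_{\lambda}:M_{\lambda}\longrightarrow X_a
\]
from the moduli space of stable parabolic connections with exponents
$\lambda$ to the variety of semisimple representations whose local
monodromies have the corresponding characteristic polynomials $a$.
Inaba \cite[Theorem 2.2]{Inaba} proved that $\RH_\lambda$ is a symplectic
resolution, and that these maps form a proper surjective bimeromorphic
morphism as the curve and $\lambda$ vary. The case of rank two on
$\mathbf{P}^1$ is due to Inaba, Iwasaki and Saito \cite{IIS}. The main
application is the geometric Painlev\'e property of isomonodromic
deformations.

The difficulty lies at special $\lambda$, where connections can be resonant
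or reducible. The proof in \cite{Inaba} begins with the irreducibility of
$M_\lambda$, obtained from separate dimension counts for $g\geq2$, $g=1$
and $g=0$. It then uses a Langton type theorem for surjectivity, a
compactification of $M_\lambda$ for the compactness of the fibers, and a
lemma of Fujiki for properness.

Later work offers a second route. Simpson \cite{Simpson} had matched
parabolic connections with filtered local systems; see Boalch
\cite{Boalch} for reductive groups and Su \cite[Lemma 4.7]{Su} for a
version in families. The closest predecessor of this paper is Yamakawa
\cite{Yamakawa}. In genus zero, and under conditions on the stability
parameter, he identified $M_\lambda$ symplectically with a multiplicative
quiver variety, which is projective over the character variety. Quiver
constructions in any genus appear in \cite{HS} and \cite{ST}, and the
latter paper obtains symplectic resolutions from them. Normality follows
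from the work of Kaplan and Schedler \cite{KS} on multiplicative
preprojective algebras. Shu \cite{Shu} proved irreducibility, for
arbitrary closures of conjugacy classes, by nonabelian Hodge theory and
point counting.

From this second route we keep two ideas, Simpson's dictionary and the
encoding of flags by a quiver, and we prove the forms of them that we
need. Everything else is replaced by two short arguments in which the
exponents vary. First, when the eigenvalues are free, the target of $\RH$
comes from a finite flat cover of the character variety of a free group,
and this cover is easily seen to be normal. Zariski's main theorem then
gives birationality and normality on every fiber at once, as it does for
the Grothendieck-Springer resolution. Secondly, the number of components
of $M_\lambda$ is a constructible function of $\lambda$, because
connections form an algebraic family. It is also periodic, because it can
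be read from the monodromy. Hence it is constant. These two arguments are
the contribution of this paper; we know of no earlier use of the second.

In section \ref{local} we obtain the local dictionary in families by
sorting exponents. In section \ref{betti} we construct the moduli space of
filtered representations and compare it with that of connections.
Section \ref{normal} contains the two arguments just described.
Section \ref{symplectic} treats the symplectic form, and section
\ref{conclusion} collects the results. From \cite{Inaba} we assume only
the existence of the moduli scheme, which the statement of the theorem
presupposes. Its smoothness, dimension, non-emptiness and irreducibility
are proved here.

\section{Main results}\label{results}

Fix integers $r,n\geq1$, $g\geq0$ and $d$. Elements of $\C^{nr}$ are
written $c=(c^{(i)}_j)$, with $1\leq i\leq n$ and $0\leq j<r$. A
\emph{type} is a family $J=(J_1,\ldots,J_n)$ of subsets of
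$\{0,\ldots,r-1\}$ of a common cardinality $s$. It is \emph{proper} if
$0<s<r$, and $I$ denotes the type with $s=r$. We put
\begin{gather*}
 c(J)=\sum_i\sum_{j\in J_i}c^{(i)}_j,\qquad
 \Lambda=\{\lambda\in\C^{nr}\mid\lambda(I)=-d\},\\
 \kappa=2g-2+n,\qquad N=2r^2(g-1)+nr(r-1)+2.
\end{gather*}

A \emph{flag} is a filtration $V=V_0\supset\cdots\supset V_r=0$ whose
\emph{pieces} $V_j/V_{j+1}$ have rank one and are labelled by
$0,\ldots,r-1$ in some order. For a subspace $W\subset V$, we denote by
$J(W)$ the set of labels of the pieces for which
$W\cap V_j\neq W\cap V_{j+1}$. With one flag for each $i$, these sets form
a type, which is again written $J(W)$.

\begin{Definition}
A \emph{$\lambda$-parabolic connection} consists of a vector bundle $E$ of
rank $r$ on $C$, a connection
$\nabla:E\to E\otimes\Omega^1_C(t_1+\cdots+t_n)$, and flags $l^{(i)}_*$ in
$E|_{t_i}$ preserved by the residues. The piece
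$l^{(i)}_j/l^{(i)}_{j+1}$ has label $j$, and the residue acts on it by
$\lambda^{(i)}_j$. Given rational weights
$0<\alpha^{(i)}_0<\cdots<\alpha^{(i)}_{r-1}<1$, the connection is
\emph{$\alpha$-stable} if every $\nabla$-invariant subbundle
$0\neq F\subsetneq E$ satisfies
\begin{equation}\label{stability}
 \frac{\deg F+\alpha(J(F))}{\rank F}<\frac{d+\alpha(I)}{r},
\end{equation}
and \emph{$\alpha$-semistable} if this holds with $\leq$.
\end{Definition}

By the residue theorem, $\deg F=-\lambda(J(F))$, and $\deg E=d$.

\begin{Definition}\label{generic}
The exponents $\lambda\in\Lambda$ are \emph{generic} if
$\lambda^{(i)}_j-\lambda^{(i)}_k\notin\Z$ whenever $j\neq k$, and
$\lambda(J)\notin\Z$ for every proper type $J$. Otherwise they are
\emph{special}.
\end{Definition}

Let $T$ be a smooth connected variety carrying a family of $n$-pointed
smooth projective curves of genus $g$, and let $\tilde T$ be its universal
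cover. Let $M\to T\times\Lambda$ be the fine moduli scheme of
$\alpha$-stable parabolic connections of \cite[\S2]{Inaba}. Thus $M$ is of
finite type and represents families up to tensoring with line bundles
from the base. We write $M_{x,\lambda}$ for its fibers and put
$\tilde M=M\times_T\tilde T$.

The fundamental group $\Gamma$ of the punctured curve is free of rank
$\kappa+1$. A representation of $\Gamma$ in $G=GL_r(\C)$ is a solution of
\begin{equation}\label{relation}
 \mu:=\prod_{l=1}^g p_lq_lp_l^{-1}q_l^{-1}\cdot h_1\cdots h_n=1,
\end{equation}
where $h_i$ is the monodromy around $t_i$. Put
$R=\Hom(\Gamma,G)\cong G^{\kappa+1}$ and $X=R/\!/G$. Let $\cA$ be the
space of $n$-tuples of monic polynomials of degree $r$ whose $nr$ roots
have product $1$. The characteristic polynomials of the $h_i$ define a
morphism $X\to\cA$, with scheme-theoretic fibers $X_a$. Write
$\be(c)=\exp(-2\pi\sqrt{-1}\,c)$, and let $rh(\lambda)\in\cA$ have roots
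$\be(\lambda^{(i)}_j)$. The monodromy of the universal family defines
\[
 \RH:\tilde M\longrightarrow\tilde T\times(X\times_{\cA}\Lambda).
\]

\begin{Theorem}[Inaba]\label{main}
Assume that $\kappa>0$, that $(\kappa,r)\neq(1,2)$, and that every
$\alpha$-semistable parabolic connection is $\alpha$-stable. Then $\RH$ is
proper, surjective and bimeromorphic. For every $(x,\lambda)$, with
$a=rh(\lambda)$, the scheme $M_{x,\lambda}$ is a smooth irreducible variety
of dimension $N$ with an algebraic symplectic form, and $X_a$ is a normal
irreducible variety. The map $\RH_{x,\lambda}:M_{x,\lambda}\to X_a$ has the
following properties.
\begin{enumerate}
\item For generic $\lambda$ it is an analytic isomorphism of symplectic
manifolds, where $X_a$ carries the Atiyah-Bott-Goldman form.
\item For every $\lambda$ it is an analytic symplectic resolution: it is
proper and surjective, and is an isomorphism over the smooth locus of
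$X_a$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
In \cite{Inaba} it is assumed that $rn-2r-2>0$ when $g=0$ and that $n>1$
when $g=1$. This implies our numerical hypothesis, which also allows
$g=n=1$ with $r\geq3$. The definition of special exponents there is printed
with $1<s<r$. For $r\geq3$ it agrees with Definition \ref{generic}, by
passing to complementary types. For $r=2$ the value $s=1$ must be included,
since \cite{Inaba} uses that connections with generic exponents are
irreducible.
\end{Remark}

Where $\RH$ is an isomorphism, the sets $\tilde T\times\{\mathrm{point}\}$
define the isomonodromic foliation. We also recover its geometric
Painlev\'e property \cite[Theorem 2.3]{Inaba}.

\begin{Corollary}\label{painleve}
The isomonodromic foliation extends to a holomorphic foliation of $M$
transverse to the fibers over $T$. Every path in $T$ lifts uniquely to a
leaf, starting from any point above its origin.
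\end{Corollary}

The hypotheses of Theorem \ref{main} are in force from now on.

\section{Exchange of local exponents}\label{local}

We work near one marked point, on a disc $D$ with coordinate $z$, and drop
the index $i$. Let $S$ be an analytic space, possibly non-reduced. By
\cite[I, 2.23]{Deligne}, taking horizontal sections identifies vector
bundles with relative connection on a smooth family of curves over $S$
with local systems of locally free $\cO_S$-modules. On
$(D\setminus0)\times S$, such a local system is a vector bundle $V$ on $S$
with a monodromy automorphism $h$.

Fix $\lambda^\circ\in\C^r$ and distinct real numbers
$\theta_0,\ldots,\theta_{r-1}$ such that, for $j\neq k$,
\begin{equation}\label{sign}
 \lambda^\circ_j-\lambda^\circ_k\in\Z\ \Longrightarrow\
 (\theta_j-\theta_k)
 \bigl((\alpha_j-\lambda^\circ_j)-(\alpha_k-\lambda^\circ_k)\bigr)>0.
\end{equation}
Since $0<|\alpha_j-\alpha_k|<1$, this holds whenever $\theta$ is, up to an
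additive constant, close to $\alpha-\mathrm{Re}\,\lambda^\circ$. A
\emph{$\theta$-flag} is a flag whose labels, read from $V_0/V_1$ to
$V_{r-1}$, come in order of increasing $\theta$.

\begin{Proposition}\label{dictionary}
There is a neighborhood $\Delta$ of $\lambda^\circ$ with the following
property. Let $\lambda:S\to\Delta$ be holomorphic, and take a relative
connection of rank $r$ on $(D\setminus0)\times S$ with monodromy $(V,h)$.
Then there is a natural bijection, compatible with base change, between
\begin{enumerate}
\item its extensions to a $\lambda$-parabolic connection $(E,\nabla,l_*)$
on $D\times S$, and
\item the $h$-invariant $\theta$-flags in $V$ such that $h$ acts by
$\be(\lambda_j)$ on the piece labelled $j$.
\end{enumerate}
If $S$ is a point, the invariant subbundles $F\subset E$ correspond to the
$h$-invariant subspaces $W\subset V$, and $J(F)=J(W)$.
\end{Proposition}

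\begin{proof}
We use a single operation, a variant of the transformations in
\cite[\S3]{Inaba}. Suppose that an $\cO_S$-linear operator preserves a
filtration and has nowhere equal eigenvalues on two adjacent pieces of
rank one. The rank two subquotient formed by these pieces is the sum of
two eigenbundles, one of which gives the intermediate term of the
filtration. To \emph{exchange} the pieces is to use the other eigenbundle
instead, the labels following the eigenvalues. Exchanging twice restores
the filtration. Over a point, an exchange does not alter the set of labels
of an invariant subspace, because an invariant subspace of the subquotient
is a sum of eigenlines.

We shall perform finitely many exchanges, determined by $\lambda^\circ$ and
$\theta$, on pieces whose eigenvalues differ at $\lambda^\circ$. They are
therefore defined over $S$ if $\Delta$ is small.

\smallskip\noindent
{\bf Step 1.} \emph{Sorting by exponent.}
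Let $E_j\subset E$ be the inverse image of $l_j$. Extend the notation to
$j\in\Z$ by
\[
 E_{j+r}=zE_j\subset E[z^{-1}],\quad\lambda_{j+r}=\lambda_j+1,\quad
 \alpha_{j+r}=\alpha_j+1,\quad\theta_{j+r}=\theta_j .
\]
A parabolic connection is the same as such a periodic chain of vector
bundles, preserved by $\nabla_{z\partial_z}$, which acts on the line bundle
$E_j/E_{j+1}$ over $S$ by $\lambda_j$. Label this piece by $j\bmod r$. The
labels of an invariant subbundle $F$ are those of the subspace
$F[z^{-1}]$. As $\alpha_j$ increases with $j\in\Z$, condition (\ref{sign})
gives:
\begin{itemize}
\item[$(*)$] pieces with the same eigenvalue at $\lambda^\circ$ occur in
order of increasing $\theta$.
\end{itemize}

Order $\C$ lexicographically by real and imaginary parts. If
$\lambda^\circ_j>\lambda^\circ_{j+1}$, exchange these two pieces and all
their translates by $r\Z$. This happens only for $r\geq2$, so
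$zE_j\subset E_{j+2}$, and the new term is again a vector bundle. The
number of pairs $j<k$ with $\lambda^\circ_j>\lambda^\circ_k$, counted
modulo simultaneous translation by $r$, is finite and drops by one. We thus
reach a chain $E'_*$ with exponents $\nu_j$ whose values $\nu^\circ_j$ at
$\lambda^\circ$ are nondecreasing. Shift the indices so that
$\nu^\circ_{-1}<\nu^\circ_0$. Then
\[
 \nu^\circ_0\leq\cdots\leq\nu^\circ_{r-1}<\nu^\circ_0+1,
\]
so no two of these $r$ numbers differ by a nonzero integer. Property $(*)$
persists, since equal eigenvalues were never exchanged.

\smallskip\noindent
{\bf Step 2.} \emph{The non-resonant case.}
Locally on $S$, write $\nabla=d+\sum_{k\geq0}A_kz^k\,dz/z$ on $E'_0$. The
classical recursion
\[
 P_0=1,\qquad(k+\ad A_0)P_k=-\sum_{l=1}^kA_lP_{k-l}
\]
gives a frame $\sum P_kz^k$ in which $\nabla=d+A_0\,dz/z$. Indeed, the
operators $k+\ad A_0$ with $k\geq1$ have locally uniformly bounded
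inverses, so the $P_k$ grow at most geometrically. (For singular $S$, first
extend the coefficients to an ambient manifold.) The horizontal sections
are $z^{-A_0}v$. This identifies $V$ with $E'_0|_{z=0}$, and $h$ with
$\be(A_0)$.

By Step 1 there is a holomorphic function $f$ near the points
$\be(\nu^\circ_j)$, $0\leq j<r$, with $f(\be(c))=c$ for $c$ near any of
these $\nu^\circ_j$. Hence $A_0=f(h)$, and $E'_0$ is generated by the
single-valued sections $z^{f(h)}v$, $v\in V$. Conversely, this formula
defines an extension with residue $f(h)$ whenever $h$ has eigenvalues
$\be(\nu_j)$. The operators $h$ and $f(h)$ have the same invariant flags.
So the chains $E'_*$ correspond to the $h$-invariant flags with successive
eigenvalues $\be(\nu_0),\ldots,\be(\nu_{r-1})$. Over a point, an invariant
subspace $W$ gives the subbundle generated by $z^{f(h)}W$, whose fiber at
$0$ is $W$. Thus labels are preserved.

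\smallskip\noindent
{\bf Step 3.} \emph{Sorting by weight.}
The flag just obtained satisfies $(*)$ for the operator $h$, because
$\be(\nu^\circ_j)=\be(\nu^\circ_k)$ forces $\nu^\circ_j=\nu^\circ_k$ for
$0\leq j,k<r$. So adjacent pieces which are not in order of increasing
$\theta$ can be exchanged, and $(*)$ persists. Repeating this gives a
$\theta$-flag.

Each step is a bijection and commutes with base change. The result does not
depend on $z$. Indeed, a change of coordinate does not affect the operators
on $E_j/E_{j+2}$ used in Step 1, and it changes the identification in
Step 2 by $c^{A_0}$ for a unit $c$, which preserves invariant flags.
\end{proof}

\section{Moduli of stable filtered representations}\label{betti}

Let $H\subset(\C^\times)^{nr}$ be the torus $\prod\xi^{(i)}_j=1$. The map
$\be:\Lambda\to H$ is a covering. The morphism $H\to\cA$ sending roots to
polynomials is finite, flat and surjective. We put
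\[
 Y=X\times_{\cA}H .
\]
Then $X\times_{\cA}\Lambda=Y\times_H\Lambda$, and the fiber $Y_\xi$ over
$\xi=\be(\lambda)$ is $X_{rh(\lambda)}$.

\begin{Definition}
A weight $\theta\in\Q^{nr}$ is \emph{admissible} if
$\theta^{(i)}_j\neq\theta^{(i)}_k$ for $j\neq k$, if $\theta(I)=0$, and if
$\theta(J)\neq0$ for all proper types $J$. A \emph{filtered representation}
is a point of $R$ together with an $h_i$-invariant $\theta^{(i)}$-flag in
$\C^r$ for each $i$. It is \emph{$\theta$-stable} if $\theta(J(W))<0$ for
every subrepresentation $0\neq W\subsetneq\C^r$.
\end{Definition}

The eigenvalues on the labelled pieces define a point of $H$. Hence a
filtered representation has an image in $Y$. We first record a standard
computation.

\begin{Lemma}\label{differential}
Let $\mu$ be the product in (\ref{relation}), for arbitrary
$p_l,q_l,h_i\in G$ and $n\geq0$. Let $u$ be a matrix such that
$\Tr(u\,\delta\mu\,\mu^{-1})=0$ for all first order variations in which the
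$p_l,q_l$ move freely and the $h_i$ move by conjugation. Then $u$ commutes
with all $p_l,q_l,h_i$.
\end{Lemma}

\begin{proof}
Replacing $p$ by $p(1+\epsilon y)$, or $q$ by $q(1+\epsilon y)$, or
conjugating $h$ by $1+\epsilon y$, multiplies the factor $pqp^{-1}q^{-1}$
or $h$ on the left by $1+\epsilon\eta$, where $\eta$ is respectively
\[
 \Ad(pq)(\Ad(q^{-1})y-y),\qquad\Ad(pq)(y-\Ad(p^{-1})y),\qquad y-\Ad(h)y .
\]
Go through the factors from left to right. If $u$ commutes with the earlier
ones, the hypothesis says that $\Tr(u\eta)=0$ for all $y$. For a factor
$h$, this means that $u$ commutes with $h$. For a commutator, it means that
$\Ad(pq)^{-1}u$ commutes with $p$ and $q$, and then this matrix equals $u$.
\end{proof}

\begin{Proposition}\label{quotient}
Let $\theta$ be admissible. The scheme of $\theta$-stable filtered
representations is a principal $PGL_r$-bundle over a scheme $B$. The
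induced morphism $\varphi:B\to Y$ is projective, and $B\to H$ is smooth of
relative dimension $N$.
\end{Proposition}

\begin{proof}
We recall King's theorem \cite[\S\S2--3]{King}. Fix a quiver, a dimension
vector, and a rational linear form $\Theta$ vanishing on that vector. Call
a representation semistable (resp.\ stable) if $\Theta\leq0$ (resp.\
$\Theta<0$) on all its proper nonzero subrepresentations. These notions
agree with those of geometric invariant theory for a character of the group
of base changes, and the semistable quotient is projective over the affine
quotient. Stable representations have only scalar endomorphisms. By
\cite{Luna}, they form a principal bundle over their quotient, under the
group modulo scalars.

After relabelling, assume that $\theta^{(i)}_j$ increases with $j$. Take
the quiver with a central space $V=\C^r$ carrying $\kappa+1$ loops, and
with $n$ arms $V^{(i)}_{r-1}\to\cdots\to V^{(i)}_1\to V$, where
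$\dim V^{(i)}_j=r-j$. On a subrepresentation $(W,W^{(i)}_j)$, put
\[
 \Theta=\sum_i\Bigl(\theta^{(i)}_0\dim W+\sum_{j=1}^{r-1}
 (\theta^{(i)}_j-\theta^{(i)}_{j-1})\dim W^{(i)}_j\Bigr).
\]
A nonzero kernel of a map in an arm is a subrepresentation with $\Theta>0$.
So the arms of a semistable representation are injective and define flags.
For given $W$, the form $\Theta$ is then largest exactly when
$W^{(i)}_j=W\cap V^{(i)}_j$, where it equals $\theta(J(W))$. Thus stability
and semistability both mean that the arms are injective and that
$\theta(J(W))<0$ for all $0\neq W\subsetneq V$ invariant under the loops.

The affine quotient is $\Mat_r^{\kappa+1}/\!/G$, because the arms can be
scaled to zero. It contains $X$ as an open subset. Restrict to $X$ and
first divide by the base changes in the arms. We see that the stable points
of $R\times(\text{flag variety})^n$ form a principal $PGL_r$-bundle over a
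projective $X$-scheme. The condition that each $h_i$ preserve its flag is
closed and invariant, so it descends to a closed subscheme $B$. Being
projective over $X$, the scheme $B$ is projective over $Y$.

For smoothness, let $Z$ be the space of tuples $(p_l,q_l,h_i)$ with
$\prod\det h_i=1$, together with an invariant flag for each $h_i$. It is
smooth over $H$ of relative dimension $2gr^2+nr(r-1)$. The filtered
representations form the fiber over $1$ of $\mu:Z\to SL_r$. At a stable
point of this fiber, let $u\in\mathfrak{sl}_r$ be orthogonal to the image
under $d\mu$ of the relative tangent space of $Z\to H$. By Lemma
\ref{differential}, $u$ commutes with the representation. We may also
replace $h_i$ by $(1+\epsilon y)h_i$, where
$yV^{(i)}_j\subset V^{(i)}_{j+1}$ for all $j$. So $\Tr(uy)=0$ for all such
$y$, which means that $u$ preserves the flags. By stability $u$ is scalar,
hence zero. Thus $Z\to SL_r\times H$ is smooth at this point, and $B$ is
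smooth over $H$ of relative dimension $2gr^2+nr(r-1)-2(r^2-1)=N$.
\end{proof}

\begin{Proposition}\label{comparison}
For each $\lambda^\circ\in\Lambda$ there are an open neighborhood $\Delta$,
an admissible weight $\theta$, and an isomorphism of analytic spaces
\[
 \Phi:\tilde M|_{\Delta}\stackrel{\sim}\longrightarrow
 \tilde T\times(B\times_H\Delta)
\]
over $\tilde T\times\Delta$, under which $\RH$ becomes the base change of
$\varphi$.
\end{Proposition}

\begin{proof}
Let $\theta^\circ$ be obtained from $\alpha-\mathrm{Re}\,\lambda^\circ$ by
adding one constant to all entries, so that $\theta^\circ(I)=0$. Choose an
admissible $\theta$ so close to $\theta^\circ$ that (\ref{sign}) holds at
each marked point, and that $\theta(J)$ has the sign of $\theta^\circ(J)$
whenever the latter is nonzero. Choose $\Delta$ so small that Proposition
\ref{dictionary} applies at each marked point, and that
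\[
 \lambda\in\Delta,\ \lambda(J)\in\Z\ \Longrightarrow\
 \lambda(J)=\lambda^\circ(J)
\]
for each of the finitely many types $J$.

The family of pointed curves is topologically locally trivial. Over the
simply connected $\tilde T$, we can therefore identify local systems with
flags at the punctures with filtered representations of the fixed group
$\Gamma$, up to conjugation. By Proposition \ref{dictionary}, over any
analytic space mapping to $\tilde T\times\Delta$, families of these are
equivalent to families of parabolic connections.

We compare stability. Invariant subbundles $F$ correspond to
subrepresentations of the same type $J$. Since $\deg F=-\lambda(J)$ is an
integer, it equals $-\lambda^\circ(J)$. So (\ref{stability}) reads
$\theta^\circ(J)<0$, and
\[
 \text{$\alpha$-stable}\ \Longrightarrow\ \text{$\theta$-stable}\
 \Longrightarrow\ \text{$\alpha$-semistable}.
\]
By hypothesis the three conditions are equivalent.

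The universal family now defines a holomorphic map $\Phi$ compatible with
$\RH$ and $\varphi$. Over a finite-dimensional local $\C$-algebra, analytic
and algebraic parabolic connections are the same by GAGA. Points of $B$
with values in such an algebra are conjugacy classes of stable filtered
representations, by Proposition \ref{quotient}. So $\Phi$ is bijective on
points with values in every such algebra. It is therefore a bijection which
induces isomorphisms of completed local rings, hence an isomorphism.
\end{proof}

\section{Normality and irreducibility of the moduli spaces}\label{normal}

Fix an admissible $\theta$. A matrix is \emph{cyclic} if it has a cyclic
vector, that is, if all its eigenspaces are lines. Let $X^\sharp\subset X$
be the open set of irreducible representations for which all $h_i$ are
cyclic. Let $Y^\sharp$ and $B^\sharp$ be its inverse images. Then
\begin{equation}\label{generic-sharp}
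 Y_{\be(\lambda)}\subset Y^\sharp\quad\text{for generic $\lambda$.}
\end{equation}
Indeed, each $h_i$ has distinct eigenvalues. Moreover, the determinant of
(\ref{relation}) on a proper nonzero subrepresentation would give a proper
type $J$ with $\lambda(J)\in\Z$.

\begin{Proposition}\label{total}
The scheme $Y$ is irreducible, normal and Cohen-Macaulay, of dimension
$N+\dim H$. The morphism $\varphi$ is surjective, and restricts to an
isomorphism $B^\sharp\to Y^\sharp$ of dense open subsets.
\end{Proposition}

\begin{proof}
Let $h$ be a cyclic matrix over a local ring $O$, with characteristic
polynomial $\prod_j(\tau-\xi_j)$. Then
$O^r\cong O[\tau]/\prod_j(\tau-\xi_j)$, so the image of
$\prod_{l<j}(h-\xi_l)$ is a direct summand of corank $j$. These images form
a flag with successive eigenvalues $\xi_0,\ldots,\xi_{r-1}$. Any such flag
contains them term by term, so there is no other. Since irreducible
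representations are stable for all flags, passing to quotients by $PGL_r$
gives $B^\sharp\cong Y^\sharp$. In particular $Y^\sharp$ is smooth. The map
$B\to H$ is open and generic exponents are dense, so $B^\sharp$ is dense in
$B$ by (\ref{generic-sharp}).

Next we show that $X\setminus X^\sharp$ has codimension at least two. For
$r=1$ it is empty, so let $r\geq2$. A free group of rank at least two has
irreducible representations in every dimension $s$. Its character variety
is therefore irreducible of dimension $\kappa s^2+1$. In particular
$\dim X=\kappa r^2+1=N+\dim H$. The direct sums of representations of
dimensions $s$ and $r-s$ have codimension at least
\[
 2\kappa s(r-s)-1\geq3\qquad(0<s<r).
\]
On the irreducible locus of $R$, the matrix $h_i$ defines a smooth morphism
to $G$ if $n\geq2$, because the loop around $t_i$ belongs to a free basis
of $\Gamma$. If $n=1$, it defines a smooth morphism to $SL_r$, by Lemma
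\ref{differential} for the product of commutators. Non-cyclic matrices have
codimension at least three in either group, since
$\rank(h-\xi)\leq r-2$ has codimension four for fixed $\xi$, and cyclicity
is invariant under scaling. This proves the estimate.

By Hochster and Roberts \cite{HR}, the quotient of a smooth affine complex
variety by a reductive group is Cohen-Macaulay. So $X$ is Cohen-Macaulay.
As $Y$ is finite and flat over $X$, it is Cohen-Macaulay too, and each of
its irreducible components maps onto $X$. It is smooth outside codimension
two, hence normal by Serre's criterion. Its irreducible components are
therefore disjoint. But they all contain the unique point above the trivial
representation, so $Y$ is irreducible. Finally, the image of $\varphi$ is
closed and contains $Y^\sharp$, so it is $Y$.
\end{proof}

Thus $\varphi$ is a projective birational morphism of irreducible
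varieties with normal target. By Zariski's main theorem
\cite[III, \S\S4.3--4.4]{EGA}, its fibers are connected, and it is an
isomorphism over the complement of the closed set
\[
 \Sigma=\{y\in Y\mid\dim\varphi^{-1}(y)>0\}.
\]

\begin{Proposition}\label{fiber}
For each $\xi\in H$, the scheme $Y_\xi$ is normal of pure dimension $N$,
and $B_\xi\to Y_\xi$ induces a bijection on connected components. The set
$\Sigma_\xi=\Sigma\cap Y_\xi$ has codimension at least two in $Y_\xi$, and
its inverse image is nowhere dense in $B_\xi$.
\end{Proposition}

\begin{proof}
The connected components $B'$ of $B_\xi$ are smooth and irreducible of
dimension $N$. Their images are closed and cover $Y_\xi$. These images are
disjoint because the fibers of $\varphi$ are connected. So they are both
the irreducible and the connected components of $Y_\xi$.

Now $Y_\xi$ is locally cut out in $Y$ by $\dim H$ equations. Hence each
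$\varphi(B')$ has dimension at least $N$, so exactly $N$, and $Y_\xi$ is
Cohen-Macaulay. It follows that $B'\to\varphi(B')$ is generically finite.
Its positive dimensional fibers thus fill a proper closed subset of $B'$,
and $\dim\Sigma_\xi\leq N-2$. Outside $\Sigma_\xi$, the scheme $Y_\xi$ is
isomorphic to an open subset of $B_\xi$, hence smooth. Serre's criterion
gives normality.
\end{proof}

For irreducibility we need one family of representations. In genus zero it
comes from the pole placement argument of linear control theory.

\begin{Lemma}\label{section}
The morphism $Y\to H$ has a section.
\end{Lemma}

\begin{proof}
Put $D_i=\diag(\xi^{(i)}_0,\ldots,\xi^{(i)}_{r-1})$ in a basis
$b_0,\ldots,b_{r-1}$. If $g\geq1$, take $h_i=D_i$ and
\[
 p_1b_j=b_{j+1\bmod r},\qquad
 q_1b_j=\Bigl(\prod_i\prod_{l\leq j}\xi^{(i)}_l\Bigr)b_j,
\]
with $p_l=q_l=1$ for $l>1$. This solves (\ref{relation}).

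If $g=0$, then $n\geq3$. Let $h_2$ be $D_2$ with $1$'s added just below the
diagonal, and let $h_i=D_i$ for $2<i<n$. Put $K=h_2\cdots h_{n-1}$ and
$L=D_1K$. For a row vector $w$, put $h_1=D_1+b_0wK^{-1}$. Then
$h_1K=L+b_0w$ has characteristic polynomial
\[
 \det(\tau-L)-w\adj(\tau-L)b_0 .
\]
As $L$ is lower bidiagonal, the $j$-th entry of $\adj(\tau-L)b_0$ is
$L_{1,0}\cdots L_{j,j-1}\prod_{l>j}(\tau-L_{l,l})$. It has degree $r-1-j$,
and its leading coefficient is a unit on $H$. So there is a unique $w$,
regular in $\xi$, for which $h_1K$ has eigenvalues $1/\xi^{(n)}_j$. Put
$h_n=(h_1K)^{-1}$. The matrix $h_1$ differs from $D_1$ only in its first
row, and $\det h_1=\det D_1$ because $\xi\in H$. Hence $h_1$ also has the
required eigenvalues.
\end{proof}

\begin{Proposition}\label{irreducible}
All $Y_\xi$ and all $M_{x,\lambda}$ are non-empty and irreducible.
\end{Proposition}

\begin{proof}
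We use two general facts. A connected scheme over a field which has a
rational point is geometrically connected \cite[IV, 4.5.13]{EGA}. For a
morphism of schemes of finite type over $\C$, the number of geometric
connected components of the fibers is a constructible function on the base
\cite[IV, 9.7.9]{EGA}.

The generic fiber of $Y\to H$ is irreducible by Proposition \ref{total},
and has a rational point by Lemma \ref{section}. So $Y_\xi$ has exactly one
connected component for all $\xi$ in a dense Zariski open set
$H_0\subset H$.

Fix $x$, and let $c(\lambda)$ be the number of connected components of
$M_{x,\lambda}$. This number is the same in the Zariski and the classical
topology. By Propositions \ref{comparison} and \ref{fiber}, it is also the
number of connected components of $Y_{\be(\lambda)}$. Hence it depends only
on $\be(\lambda)$.

On the other hand, $M_x\to\Lambda$ is algebraic. So $c$ is constant on a
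dense Zariski open subset $\Lambda_0$ of the affine space $\Lambda$. The
constant is $1$, because $\Lambda_0$ meets the non-empty classically open
set $\be^{-1}(H_0)$. Every fiber of $\be$ is a translate of the lattice
$\{m\in\Z^{nr}\mid m(I)=0\}$. It is therefore Zariski dense in $\Lambda$,
and meets $\Lambda_0$. Thus $c=1$ everywhere. Since $Y_\xi$ is normal and
$M_{x,\lambda}$ is smooth, both are irreducible.
\end{proof}

\section{The symplectic form}\label{symplectic}

The form and the proof of its nondegeneracy are the usual ones, as in
\cite[\S7]{Inaba}. For closedness we follow Atiyah and Bott \cite{AB}.

\begin{Proposition}\label{form}
Each $M_{x,\lambda}$ carries an algebraic symplectic form $\omega$. For
generic $\lambda$, it is the pull-back of the Atiyah-Bott-Goldman form on
$X_a$.
\end{Proposition}

\begin{proof}
At a point $(E,\nabla,l_*)$, let $\cF^0\subset\mathcal{E}nd(E)$ consist of
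the endomorphisms preserving the flags. Let
$\cF^1\subset\mathcal{E}nd(E)\otimes\Omega^1_C(\sum t_i)$ consist of the
forms whose residues send $l^{(i)}_j$ into $l^{(i)}_{j+1}$. The trace
identifies $\cF^1$ with $(\cF^0)^\vee\otimes\Omega^1_C$. A first order
deformation changes the gluing by sections of $\cF^0$ and the connection
by sections of $\cF^1$. So the tangent space is $\bH^1$ of the complex
$[\nabla,\cdot\,]:\cF^0\to\cF^1$. Cup product and trace give a pairing on
it with values in $\bH^2(\Omega^\bullet_C)\cong\C$. Applied to the
universal family, this defines an algebraic bilinear form $\omega$ on the
tangent bundle. On Dolbeault representatives it is
\[
 \omega(u,v)=\int_C\Tr(u\wedge v),
\]
so it is alternating.

The space $\bH^1$ has the isotropic subspace
$\coker(H^0(\cF^0)\to H^0(\cF^1))$, with quotient
$\ker(H^1(\cF^0)\to H^1(\cF^1))$. Under Serre duality the two arrows are
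transposes of each other up to sign. So $\omega$ pairs the subspace and the
quotient perfectly, and is nondegenerate.

Let $s$ range over a small ball in $M_{x,\lambda}$ with center $0$. By a
partition of unity, choose $C^\infty$ isomorphisms $E_0\cong E_s$, smooth
in $s$ and equal to the identity at $s=0$, which near each $t_i$ are
holomorphic and respect the flags. The flat connection
$\bar\partial_s+\nabla_s$ then differs from $\bar\partial_0+\nabla_0$ by a
one-form $\beta(s)$, which near each $t_i$ is a holomorphic section of
$\cF^1$. A tangent vector $v$ is represented by $\partial_v\beta$. Hence
\[
 \omega(v,w)=\int_C\Tr(\partial_v\beta\wedge\partial_w\beta)=d\eta(v,w),
 \quad\text{where}\quad
 \eta(v)=\frac12\int_C\Tr(\beta\wedge\partial_v\beta).
\]
Both integrands vanish near the $t_i$, where they have type $(2,0)$. Thus
$\omega$ is closed.

Let $\lambda$ be generic. The tangent space to $X_a$ at a local system
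$\mathbf V$ on the punctured curve is the image of
$H^1_c(\mathcal{E}nd\,\mathbf V)$ in $H^1(\mathcal{E}nd\,\mathbf V)$. The
Atiyah-Bott-Goldman form is $\int\Tr(u\wedge v)$ on compactly supported
representatives; see \cite{GHJW}. By the recursion in Step 2 of Proposition
\ref{dictionary}, the family is isomorphic near $t_i$ to the constant
family $d+\diag(\lambda^{(i)})\,dz/z$. So we can arrange that $\beta$
vanishes near the $t_i$. Then $\partial_v\beta$ is compactly supported and
represents the variation of the local system, and the two forms agree.
\end{proof}

\section{The Riemann-Hilbert morphism and isomonodromy}\label{conclusion}

\noindent
{\bf Proof of Theorem \ref{main}.}
By Proposition \ref{comparison}, over a small open set
$\Delta\subset\Lambda$ the map $\RH$ is
$\mathrm{id}_{\tilde T}\times\varphi$, restricted over the open set
$\be(\Delta)\subset H$. By Propositions \ref{quotient} and \ref{total}, it
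is therefore proper and surjective. It is also an isomorphism over
$\tilde T\times(Y^\sharp\times_H\Lambda)$. The complement of this set and
the inverse image of that complement are nowhere dense analytic subsets. So
$\RH$ is bimeromorphic.

Fix $(x,\lambda)$ and put $\xi=\be(\lambda)$. Then $\RH_{x,\lambda}$ is
identified with the proper surjection $B_\xi\to Y_\xi=X_a$. The assertions
about the spaces $M_{x,\lambda}$ and $X_a$ follow from Propositions
\ref{quotient}, \ref{fiber}, \ref{irreducible} and \ref{form}. Statement
(1) follows from (\ref{generic-sharp}) and Propositions \ref{total} and
\ref{form}.

For (2), we know that $\RH_{x,\lambda}$ is an isomorphism outside
$\Sigma_\xi$. It remains to see that $\Sigma_\xi$ misses the smooth locus
$U$ of $X_a$, and we argue as in \cite[Remark 6.2]{Inaba}. The form
$\omega$ defines a holomorphic two-form on $U\setminus\Sigma_\xi$. Since
$\Sigma_\xi$ has codimension at least two, this extends to a form $\omega'$
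on $U$. By density, $\RH_{x,\lambda}^*\omega'=\omega$ over all of $U$. As
$\omega$ is nondegenerate, the differential of $\RH_{x,\lambda}$ is
injective there. So no fiber over $U$ has positive dimension.
\hfill$\square$

\medskip\noindent
{\bf Proof of Corollary \ref{painleve}.}
Proposition \ref{comparison} foliates each $\tilde M|_\Delta$ by copies of
$\tilde T$. On the dense open set lying over $X^\sharp$, this is the
isomonodromic foliation. By continuity, these foliations agree on overlaps
and are invariant under deck transformations, so they descend to $M$. Every
leaf in $\tilde M$ maps isomorphically onto $\tilde T$, which gives the
unique lifting of paths.
\hfill$\square$

\end{document}
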